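# Facilitation of the onset of global chaos in a periodically driven Hamiltonian system with any number of close separatrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodic force is known to produce global chaos between two separatrices, split in energy by $\sim\Phi$, at an amplitude as small as $\Phi/L$, where $L=\ln(1/\Phi)$. We treat any number $N$ of close separatrices, with proofs. We find the threshold near resonance, with its exact coefficient, and show that its minimum over all frequencies is typically $\Phi L^{-1/D}$, up to powers of $\ln L$. Here $D$ is $N$ minus the number of barriers that are lower than both neighbours. For $N\ge3$ the best frequency is a high harmonic, selected by simultaneous Diophantine approximation. If three or more barriers are alike and equidistant, there is no facilitation at any frequency. For two separatrices we also obtain, in closed form, the threshold between the known spikes.

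PACS numbers: 05.45.Ac, 05.45.Pq

Periodic driving turns each separatrix of an integrable system into a chaotic layer. While invariant (KAM) tori keep the layers apart, chaos is *local*. It becomes *global* when these tori are destroyed. The amplitude required is usually estimated from the overlap of resonances [1], but this estimate is unreliable where the eigenfrequency has an extremum as a function of energy [2,3], as it does between two separatrices.

Soskin, Yevtushenko and Mannella [4] discovered that such an extremum can make the onset much easier. They studied the potential $(\Phi-\sin q)^2/2$, whose two barriers differ in height by $2\Phi$. The threshold $h_{gc}$, as a function of the driving frequency $\omega$, has spikes near the odd multiples of the maximal eigenfrequency $\omega_m\simeq\pi/(2L)$. The deepest spike reaches

$$h_{gc}\simeq \frac{0.179\,\Phi}{2\sqrt2\,L},\qquad L=\ln(1/\Phi). \tag{1}$$

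They later described the wings of the spikes and the corrections to (1) [5]. The effect was proposed for systems with two *or more* separatrices. The formulas, however, concern one pair of separatrices and frequencies near the spikes, and are derived at the physical level of rigor.

The main idea of the present work is that several separatrices create several energy zones, and a *single* frequency must resonate with all of them. A high harmonic can do so more accurately than a low one, but its phase is more sensitive to the energy. The balance of these two effects determines the facilitation.

We consider

$$H=\frac{p^2}{2}+U(q)-hq\cos\omega t, \tag{2}$$

where $U$ is $2\pi$-periodic in $q$ and real analytic in $q$ and $\Phi$. At $\Phi=0$ it takes its largest value, zero, at $N\ge2$ points per period, with $U''=-\lambda_k^2\neq0$. For small $\Phi>0$ these barriers lie at $q_k$ and have heights $\Phi E_k$, where the $E_k$ tend to distinct limits. The highest barrier is at $q_0$ and $q_N=q_0+2\pi$. We put $\tau_k=1/\lambda_k$ and let $d_w$ be the limit of the well width $q_{w+1}-q_w$.

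All limits refer to $\Phi\to0$. The letters $c,K$ denote positive constants independent of $\Phi,h,\omega$. We write $\simeq$ for a ratio tending to 1, and $\asymp$ for a ratio lying between two such constants.

For $h$ below a constant, each saddle continues to a hyperbolic periodic orbit $P_k$. We call chaos global if the unstable manifold of *every* $P_k$ contains a trajectory that leaves the cell $[q_0,q_N]$. This is the criterion of [4], with the unstable manifold in place of a single initial state. Let $h_{gc}(\omega)$ be the infimum of such $h$, and let $h_{\min}=\inf_{\omega>0}h_{gc}(\omega)$.

For $0<j<N$, let $l<j<r$ be the nearest barriers higher than $j$. *Zone* $j$ consists of the oscillations between them, with energies $E=\Phi x$, where $E_j<x<E_j^+\equiv\min(E_l,E_r)$. Its action is $S_j(E)=\oint p\,dq$. Put $\epsilon=h/\Phi$, $\theta=\omega L$, $\alpha_k=\theta\tau_k$, and

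$$\rho_j=\alpha_l+\alpha_r+2\sum_{l<k<r}\alpha_k,\qquad C_j=\sum_{w=l}^{r-1}d_w\left[e^{i\beta_w}-e^{i(\rho_j-\alpha_l-\beta_w)}\right], \tag{3}$$

with $\beta_w=\alpha_{l+1}+\dots+\alpha_w$ and $\beta_l=0$. To leading order, $\rho_j$ is the advance of the driving phase in one oscillation, and $h|C_j|$ is the amplitude of the energy gain. The results are as follows.

**(I)** *Let $\omega\to0$ so that, in every zone, $\rho_j-2\pi n_j\to0$ for some integers $n_j$, while $|C_j|\ge c$. Then*

$$h_{gc}\simeq\max_j h_j,\qquad h_j\equiv\frac{\operatorname{osc}\,[\omega S_j(E)-2\pi n_jE]}{2|C_j|}\asymp\Phi\,(\omega+|\rho_j-2\pi n_j|), \tag{4}$$

*where osc is the maximum minus the minimum over the zone.*

For the model of [4], minimizing (4) over $\omega$ amounts to the best uniform approximation of $\int\ln(1-x^2)\,dx$ on $[-1,1]$ by a linear function. The error of this approximation is the constant $0.179$, so (1) is a special case.

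Call a barrier a *dip* if it is lower than both neighbours, and let $D$ be $N$ minus the number of dips in a period. Define signs by $s_0=1$, with $s_w=s_{w-1}$ if barrier $w$ is a dip and $s_w=-s_{w-1}$ otherwise. The main result is this.

**(II)** *Suppose that $\sum_{w=l}^{r-1}s_wd_w\ne0$ in every zone. Then, for Lebesgue almost all $(\lambda_0,\dots,\lambda_{N-1})$,*

$$c\,\Phi\left(\frac1{L\ln^2L}\right)^{1/D}\le h_{\min}\le K\,\Phi\left(\frac{\ln^2L}{L}\right)^{1/D}. \tag{5}$$

*Any frequency with $h_{gc}=\Phi L^{-1/D+o(1)}$ has $\theta=L^{1-1/D+o(1)}$. The lower bound needs no condition on the widths, and $h_{\min}\ge c\Phi/L$ holds for every potential.*

The condition on the widths excludes only finitely many hyperplanes, and always holds for $N=2$, where $D=1$. Three barriers give $D=2$. Four give $D=2$ or $3$, depending on the order of their heights.

**(III)** *If $N\ge3$, all $\lambda_k$ are equal and all $d_w$ are equal, then $h_{\min}\asymp\Phi$.*

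This covers $U=\cos Nq-1+\Phi V(q)$ whenever $V$ splits the heights. So the presence of several separatrices does not by itself imply facilitation.

**(IV)** *Let $N=2$ and let $\omega L$ tend to a limit $\theta$. Suppose that $\nu=\theta(\tau_0+\tau_1)$ and $\zeta=\theta\tau_0/2$ are irrational multiples of $\pi$. Then*

$$h_{gc}\simeq\frac{\Phi(E_0-E_1)\,|\sin\nu|}{|\sin\zeta|\,|d_0e^{i\nu}-d_1|+\max(Z_{01},Z_{10})},\qquad Z_{ab}=|d_a\sin(\nu-\zeta)+d_b\sin\zeta|. \tag{6}$$

*For the model of [4] this is*

$$h_{gc}\simeq\frac{2\Phi}{\pi}\sqrt{1-\left|\sin\frac{\pi\omega}{2\omega_m}\right|}. \tag{7}$$

The derivation has three parts. We justify a separatrix map [6] with error bounds, construct tori below the threshold, and construct escaping trajectories above it.

To cover all frequencies, write $H=p^2/2+U(q)+W(q,\phi)$ with $\phi=\omega t$. Let $b$ bound $W$ for $q$ in a complex neighbourhood of the cell and $|\mathrm{Im}\,\phi|\le4$. For $\omega\le1$ we keep (2), so $b=O(h)$. For $\omega>1$ we pass to the oscillating frame [7], in which $W=U(q-h\omega^{-2}\cos\phi)-U(q)$ and $b=O(h/\omega^2)$.

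Near $q_k$ define $z$ by $U=U(q_k)-z^2/2$, with $\Lambda(z)=dz/dq>0$, so that $\Lambda(0)=\lambda_k+O(\Phi)$. Put $u=p+z$, $v=p-z$ and $F=H-U(q_k)-W(q_k,\phi)$. Then

$$\dot u=\Lambda u+O(b),\quad \dot v=-\Lambda v+O(b),\quad F=\tfrac12uv+O(bz),\quad \dot F=O(b\omega z). \tag{8}$$

Trajectories enter a small fixed *box* $|u|,|v|\le a$ transversally through $v=\pm a$, and leave it transversally through $u=\pm a$.

**(A)** *Let $F_*$ be real, with $\sigma=|F_*|$ small. Put $\bar\omega=\max(1,\omega)$, and assume $b\omega\bar\omega\le c\sigma$ and $b\le c\sqrt\sigma$ with $c$ small. A trajectory entering with $|F-F_*|\le c\sigma/\bar\omega$ and $|\mathrm{Im}\,\phi|\le2$ passes the barrier if $F_*>0$ and is reflected if $F_*<0$. Its exit data are analytic in its entry data, and $F$ changes by $O(b\omega)$. The time spent in the box is*

$$t^0(F)+O\!\left(\frac{b\omega}\sigma+\frac b{\sqrt\sigma}\right),\qquad t^0(F)=-\frac{\ln|F|}{\Lambda(0)}+\text{const}+O(\sqrt\sigma), \tag{9}$$

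*where $t^0$ is the unperturbed time.*

Here and below, moduli and real parts are continued analytically from real arguments.

To prove (A), take $v$ as the independent variable from $a$ down to $\sqrt\sigma$. On this stretch $u=2F/v+O(b)$ and $z=O(v)$, so

$$\frac{dF}{dv}=O(b\omega),\qquad \frac{dt}{dv}=-\frac1{v\,\Lambda(F/v-v/2)}+O\!\left(\frac b{v^2}\right).$$

Then switch to $u$. It runs straight from $u_1=2F/\sqrt\sigma+O(b)$ to $2F_*/\sqrt\sigma$, and on along the real axis to $a\,\mathrm{sgn}F_*$. Now

$$\frac{dF}{du}=O(b\omega),\qquad \frac{dt}{du}=\frac1{u\,\Lambda(u/2-F/u)}+O\!\left(\frac b{u^2}\right).$$

A change $\delta F$ alters the time by $O(\delta F/\sigma)$ through $u_1$, and by $O(\delta F/\sqrt\sigma)$ through the integrands. The terms containing $b$ contribute $O(b/\sqrt\sigma)$. Dropping $F$ from the arguments of $\Lambda$ costs $O(\sqrt\sigma)$. This gives (9). The same comparison with the real unperturbed passage at $F_*$ shows that $\omega\,\mathrm{Im}\,t=O(c)$ all along. Hence the solution stays where the estimates hold.

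Between boxes $|p|$ is bounded below. Crossing a well therefore takes a bounded time, which differs from the unperturbed time by $O(b\bar\omega)$, and changes $H$ by $O(b\omega)$.

Record $\phi$ and $x=E_k+F/\Phi$ at the exit from box $k$. For $\omega\le1$ we have $\Phi x=H+hq_k\cos\phi$. For bounded $x$ and $\epsilon$, the values at the exit from the next box $k'$ are then

$$\begin{aligned}x'&=x+\epsilon(q_{k'}-q_k)\cos\phi+O(\epsilon\omega),\\ \phi'&=\phi+\alpha_{k'}+\omega\left[\text{const}-\tau_{k'}\ln\xi+O(\epsilon\omega/\xi)+o(1)\right],\end{aligned} \tag{10}$$

provided that $\xi\equiv|x'-E_{k'}|\ge\max(K\epsilon\omega,\Phi^{1/2})$. Omitting the terms that carry the factor $\omega$ defines the *ideal* map.

One revolution in zone $j$ contains $2(r-l)$ encounters with barriers. Label them by $m$, and let $x_m$ be their ideal energies. If each $x_m$ keeps a fixed distance from $E_m$, on the side required by the zone, the return map to the exit from box $l$ is

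$$\begin{aligned}x'&=x+\epsilon\,\mathrm{Re}(C_je^{i\phi})+O(\epsilon\omega),\\ \phi'&=\phi+\rho_j+\omega\Big[\kappa-\sum_m\tau_m\ln|x_m-E_m|+O(\epsilon\omega)+o(1)\Big],\end{aligned} \tag{11}$$

with a constant $\kappa$. The estimates hold in a complex neighbourhood. The limiting widths may be used in $C_j$: it vanishes at $\theta=0$ for any widths, so the error is $O(\Phi\theta)=O(\omega)$.

For $h=0$, the period $T=dS_j/dE$ obeys

$$\omega T=\rho_j+\omega[\kappa+\mathcal T(x)+o(1)],\qquad \mathcal T(x)=-\sum_m\tau_m\ln|x-E_m|.$$

By (9), the error is also small in the mean over the whole zone. Since $\mathcal T$ is not constant, the order of magnitude stated in (4) follows.

We now construct tori. Our section is a curve in the $(q,p)$ plane times the phase circle. Invariance of $\oint(p\,dq-H\,dt)$ therefore shows that the return map preserves $\oint x\,d\phi$. In particular, every curve going round the cylinder meets its image.

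We use Moser's small twist theorem [8] in the following form. Consider a real analytic map with this intersection property,

$$\phi'=\phi+\rho+\gamma(y+f_1),\qquad y'=y+\gamma f_2 .$$

It has an invariant curve going round the annulus if $|f_1|+|f_2|<\delta_0$ in a complex neighbourhood of the annulus. The number $\delta_0>0$ depends on that neighbourhood, but not on $\rho\in\mathbb R$ or $\gamma\in(0,1]$. A nonlinear twist with nonzero derivative reduces to this form by a change of $y$.

An invariant curve of the return map generates an invariant torus lying in $q_l<q<q_r$. The torus meets the half-cylinder $q=q_j$, $p>0$ transversally, in one curve going once round it. So it encloses the circle $q=q_j$, $p=0$. It also encloses $P_j$, because $F=O(b^2)$ between this circle and $P_j$, whereas $F\asymp\Phi$ on the torus in that box. Thus *a torus in any one zone rules out global chaos*. We need three sufficient conditions for a torus.

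**(B)** *There is $\delta>0$ such that, for small $\Phi$, zone $j$ has a torus if $\epsilon\le\delta$ and either $\omega>1$ or*

$$\epsilon|C_j|\le\delta\,(\omega+|1-e^{i\rho_j}|).$$

Work near a point $x_*$ of the zone where $\mathcal T'\ne0$, and first let $\omega\le1$. If $\epsilon|C_j|\le2\delta\omega$, put $J=x$. Otherwise put

$$J=x-y_0(\phi),\qquad y_0=\epsilon\,\mathrm{Re}\,\frac{C_je^{i\phi}}{e^{i\rho_j}-1}, \tag{12}$$

where now $y_0=O(\delta)$. In both cases (11) becomes

$$J'=J+O(\delta\omega),\qquad \phi'=\phi+\text{const}+\omega[\mathcal T(J)+O(\delta)+o(1)],$$

and the theorem applies with $\gamma=\omega$.

For $\omega>1$, use (A) on $|x-x_*|\le c/\omega$. It gives $x'=x+O(\epsilon/\omega)$ and $\phi'=\phi+\omega T(x)+O(\epsilon)$. The theorem applies with $y=\omega[T(x)-T(x_*)]$ and $\gamma=1$. This proves (B).

The ideal map conserves the quantity $J$ of (12). Its energies are $x_m=J+y_m(\phi)$, where the sinusoid $y_m$ is $y_0$ plus the gains accumulated before encounter $m$.

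**(C)** *Let $\epsilon$ be bounded, $\omega\to0$, and $\omega/|1-e^{in\rho_j}|\to0$ for each $n\ge1$. Let the $y_m$ converge to sinusoids of amplitudes $Y_m$. Suppose that, in the limit, some $J$ satisfies $J>E_m+Y_m$ at all interior barriers and $J<E_m-Y_m$ at both ends. Then zone $j$ has a torus for small $\Phi$.*

The proof follows Ortega's averaging argument [9]. By (11),

$$J'=J+\omega A_1,\qquad \phi'=\phi+\rho_j+\omega A_2,$$

with bounded analytic $A_{1,2}(J,\phi)$. Invariance of $\oint J\,d\phi$ shows that the phase average $\langle A_1\rangle$ is $O(\omega)$. Also

$$\frac{d\langle A_2\rangle}{dJ}\to-\sum_m\frac{\tau_m\,\mathrm{sgn}(J-E_m)}{\sqrt{(J-E_m)^2-Y_m^2}} .$$

This diverges at the lower end of the allowed interval of $J$, so it is nonzero on some subinterval.

Truncate the Fourier series of $A_1$ and $A_2$ at a fixed order, so high that the remainders are small compared with $\delta_0$. For each retained harmonic $A^{(n)}e^{in\phi}$, $n\neq0$, subtract $\omega A^{(n)}e^{in\phi}/(e^{in\rho_j}-1)$ from $J$ or $\phi$, respectively. These corrections and their derivatives tend to zero. They therefore remove the retained harmonics with an error $o(\omega)$, and the twist theorem applies.

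**(D)** *Under the assumptions of (I), zone $j$ has a torus for small $\Phi$ if $h\le(1-\delta)h_j$, for any fixed $\delta>0$.*

It suffices to show that every sequence of such parameters has a subsequence with tori. Put $\gamma=h_j/\Phi$. Along a subsequence, and after a shift of $\phi$,

$$\frac{\omega T(x)-2\pi n_j}{\gamma}\to g'(x)=a_0+a_1\mathcal T(x),\qquad \frac{\epsilon C_j}\gamma\to\mu\ge0. \tag{13}$$

Here $a_1=\lim\omega/\gamma$, and the hypothesis gives $\operatorname{osc}g>2\mu$. If $a_1=0$, then (C) applies with all $Y_m=\mu/|a_0|$.

If $a_1>0$, then (11) differs by $o(\gamma)$ from the time-$\gamma$ map of

$$\dot x=\mu\cos\phi,\qquad\dot\phi=g'(x), \tag{14}$$

which conserves $g(x)-\mu\sin\phi$. Choose a regular level $\mathcal E$ and points $x_1,x_2$ with $g(x_1)+\mu<\mathcal E<g(x_2)-\mu$. This level separates the circles $x=x_1$ and $x=x_2$, so it contains a closed orbit going round the cylinder. In action-angle variables of (14), the twist theorem applies provided that the period is not constant on the family of such orbits.

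For $\mu=0$ this holds because $g''\not\equiv0$. For $\mu>0$, continue the family upwards as far as possible. If it approaches a stationary point, the period is unbounded. Otherwise it reaches $x=E_j^+$, at $\phi=\pi/2$.

Near that point the orbit is the graph $g(x)=\mathcal E+\mu\sin\phi$. This arc contributes $-\int g''g'^{-3}d\phi$ to the derivative of the period with respect to $\mathcal E$. On the limiting orbit, $\xi=E_j^+-x$ obeys $\xi\ln(1/\xi)\asymp(\phi-\pi/2)^2$. The integrand is $\asymp1/[\xi\ln^3(1/\xi)]$, which is not integrable in $\phi$. By Fatou's lemma the contribution tends to $-\infty$, while the rest of the orbit contributes a bounded amount. The period is thus not constant, and (D) follows.

We turn to escape, for $h\le\omega\le1$. Fix one unstable manifold. We say that it has a *fan* at barrier $k$ if, for each of the two directions, it contains a continuous family of trajectories leaving box $k$ with $x=E_k+O(\epsilon\omega)$ and with exit phases covering an unbounded interval.

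**(E)** *Suppose that a continuous one-parameter family of trajectories of the manifold enters or starts in box $k$, and that its two ends leave on opposite sides. Then the manifold has a fan at $k$.*

This is the usual exit-set argument [10]. The parameters giving exit on a given side form an open set, on which the exit time is continuous. Take the component containing the corresponding end of the family. At its other boundary point the trajectory never leaves, so the exit time tends to infinity there.

After a long stay $v=O(h)$, and hence $F=O(h)$. By (A) applied backwards in time, $|F|\ge Kh\omega$ would then imply a stay of bounded length. So $F=O(h\omega)$, which proves (E).

In particular, the unstable manifold of $P_k$ has a fan at $k$, since its two branches leave on opposite sides.

**(F)** *Under the assumptions of (I), let $(1+\delta)h_j\le h=o(\Phi)$, with $\Phi$ small. Then a fan at barrier $j$ gives a fan at an end of zone $j$ having height $E_j^+$.*

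We make rigorous the picture of [5], in which a trajectory leaves the separatrix along a curve of the resonance Hamiltonian. Since $c\le|C_j|=O(\theta)$, we have $c/L\le\omega=O(\epsilon)$. Pass to the limit (13), now with $\gamma=\epsilon$, so that $\operatorname{osc}g<2\mu$. At each exit, let $\chi$ be the phase minus its ideal advance since the exit from box $l$, taken mod $2\pi$ and shifted as in (13).

Let $\mathcal E_0=(\max g+\min g)/2$. For $\mathcal E$ near $\mathcal E_0$, the orbit $\mu\sin\chi=g(x)-\mathcal E$ of (14), with $\cos\chi>0$, rises from $E_j$ to $E_j^+$ with $\dot x\ge c$. It takes the time

$$t(\mathcal E)=\int_{E_j}^{E_j^+}\frac{dx}{\sqrt{\mu^2-(g-\mathcal E)^2}} .$$

This function is strictly convex. We can thus choose an arbitrarily short interval of $\mathcal E$ near $\mathcal E_0$, with different values of $t$ at its ends.

Barrier $j$ divides a revolution into two parts, whose gains add up to $\epsilon[\mu\cos\chi+o(1)]$. Start in the direction of the part with the larger gain. Take from the fan a continuous family whose initial $\chi$ runs over the chosen orbits. Count revolutions from this start, and let $M=4\pi+1$, so that $x$ varies by less than $M\epsilon$ in one revolution.

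We claim that every member follows (14), with error $o(1)$ and time step $\epsilon$, until a revolution starts with $x\ge E_j^+-3M\epsilon$. Away from the two ends of the zone, (10) is an Euler scheme for (14), so only the ends need attention.

As long as $\cos\chi\ge c$, each revolution gains between $c\epsilon$ and $M\epsilon$. In the $n$th revolution, the encounters with $j$ therefore have $x-E_j\ge cn\epsilon$. For small $n$ this uses the choice of direction. Likewise $E_j^+-x\ge cn\epsilon$ in the $n$th revolution counted backwards from the current one. So the stretch within distance $\eta$ of either end takes $O(\eta/\epsilon)$ revolutions. By (10), it changes $\chi$ by at most

$$O(\eta)+O(\omega)\sum_{n\le K\eta/\epsilon}\ln\frac1{cn\epsilon}=O\!\left(\eta\ln\frac1\eta\right).$$

For small $\eta$ this preserves $\cos\chi\ge c$. Letting $\eta\to0$ proves the claim.

Stop when the first member starts a revolution with $x\ge E_j^+-3M\epsilon$. The slower end of the family is then still a finite distance below $E_j^+$. Hence $X=(x-E_j^+)/\epsilon$ takes all values from $-c/\epsilon$ to $-3M$, continuously along the family. Members with bounded $X$ have $\chi$ close to the final phase $\chi_1$ of the orbit $\mathcal E_0$.

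Put $\Gamma=\mu\cos\chi_1>0$. Let $\Gamma_1,\Gamma_2,\dots$ be the ideal gains in $X$, at phase $\chi_1$, from this moment up to the successive encounters with barriers of height $E_j^+$. There are one or two such encounters per revolution, and the running maximum of the $\Gamma_m$ grows by $\Gamma$ per revolution. So there is an $m$ with

$$\Gamma_m\ge3M+\Gamma,\qquad \Gamma_m\ge\Gamma_{m'}+\Gamma/2\quad\text{for all } m'<m.$$

Take a subfamily on which $X$ runs from $-\Gamma_m-\Gamma/4$ to $-\Gamma_m+\Gamma/4$. If the interval of $\mathcal E$ is short enough, the true gains differ from the ideal ones by less than $\Gamma/8$. All members are then reflected at the earlier encounters, with $X\le-\Gamma/8$, so (10) remains valid. At the $m$th encounter one end is reflected and the other passes. Now (E) gives (F).

Result (I) follows. Below $(1-\delta)\max h_j$ there is a torus, by (D). At $h=(1+\delta)\max h_j$, repeated use of (F) carries the fan of any $P_k$ to successively higher barriers, and finally to $q_0$ or $q_N$.

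To prove (II), we first count the independent resonance conditions. Join the two wells adjacent to each dip into one block, and let every other well be a block by itself. There are $D$ blocks. To each we assign the linear form $\ell(\alpha)=\sum(\alpha_w+\alpha_{w+1})$, summed over its wells, with $\alpha_N=\alpha_0$.

Each $\rho_j$ is a sum of these forms. Conversely, a two-well block is a zone. A one-well block is the difference of two zones: the zone of its lower barrier, and the zone on the other side of that barrier. So the $\ell$'s and the $\rho$'s are integer combinations of each other.

The forms $\ell_1,\dots,\ell_D$ are linearly independent. In a vanishing combination, the coefficient of $\alpha_k$ at a dip forces the weight of that block to be zero. The remaining $\alpha_k$ force adjacent blocks to have opposite weights. Since at least one dip exists, all weights vanish.

For the lower bound, suppose that chaos is global with $\epsilon$ small. By (B), in every zone

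$$\omega+|1-e^{i\rho_j}|\le K\epsilon|C_j|\le K'\epsilon\min(1,\theta). \tag{15}$$

This excludes small $\theta$, for which $|1-e^{i\rho_j}|\asymp\theta$. Hence $c\le\theta\le K\epsilon L$, which already gives $\epsilon\ge c/L$.

Let $D\ge2$. By (15), each $\theta\ell_s(\tau)$ lies within $K\epsilon$ of $2\pi\mathbb Z$. So there is an integer $n\asymp\theta$, $n\ge1$, for which all the numbers $n\ell_s(\tau)/\ell_1(\tau)$, $s=2,\dots,D$, lie within $K\epsilon$ of integers. For almost all $\tau$, the Borel–Cantelli lemma shows that the largest of these distances is at least $c[n\ln^2(1+n)]^{-1/(D-1)}$ for every $n$. Therefore

$$\epsilon^{D-1}\,\theta\ln^2(2+\theta)\ge c,\qquad\theta\le K\epsilon L .$$

These inequalities give the lower bound in (5) and the assertion about $\theta$.

For the upper bound we need resonance in all zones *without* cancellation of the gains. Let $\alpha^*$ have components $0$ at the dips and $\pi$ elsewhere. The ends of a zone are never dips. So at $\alpha^*$ we have $\rho_j\in2\pi\mathbb Z$ and $|C_j|=2|\sum s_wd_w|\ne0$. Choose $\eta_0$ so that all $|C_j|\ge c$ within distance $\eta_0$ of $\alpha^*$. For small $\eta$, consider the convex body

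$$\mathcal B=\{\theta\tau-\alpha^*+\mathbf y:\ Q\le\theta\le2Q,\ |\mathbf y|\le\eta_0,\ |\ell_s(\mathbf y)|\le\eta\ \text{ for all } s\}.$$

If $\mathcal B$ contains a point of $2\pi\mathbb Z^N$, then the corresponding $\theta$ gives $|C_j|\ge c$ and $\rho_j-2\pi n_j=O(\eta)$ in every zone.

Suppose that it does not. Khinchin's flatness theorem [11] states that a convex body free of points of $2\pi\mathbb Z^N$ admits an integer vector $\mathbf n\ne0$ whose scalar product varies over the body by at most a constant depending only on $N$. Let $\mathcal V$ be the span of the forms $\ell_s$. The allowed $\mathbf y$ include a ball of radius $c\eta$, and the ball of radius $\eta_0$ in $\mathcal V^\perp$. Thus

$$|\mathbf n|\le K/\eta,\qquad \operatorname{dist}(\mathbf n,\mathcal V)\le K,\qquad|\mathbf n\cdot\tau|\le K/Q. \tag{16}$$

A slab of fixed thickness around $\mathcal V$ contains $O(R^D)$ integer vectors with $|\mathbf n|\le R$. In a bounded region, the set of $\tau$ with $|\mathbf n\cdot\tau|\le\delta$ has measure $O(\delta/|\mathbf n|)$. By the Borel–Cantelli lemma, almost every $\tau$ therefore satisfies

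$$|\mathbf n\cdot\tau|\ge c\,|\mathbf n|^{1-D}\ln^{-2}(1+|\mathbf n|)$$

for all nonzero $\mathbf n$ in the slab. This contradicts (16) if $Q=K'\eta^{1-D}\ln^2(1/\eta)$ with $K'$ large.

Now take $\eta=(\ln^2L/L)^{1/D}$. Then $\omega\le2Q/L=O(\eta)$, and (4) gives $h_{gc}=O(\Phi\eta)$. This completes the proof of (II).

In case (III), all $\alpha_k$ equal $\alpha$ and all $d_w$ equal $d$. A zone of $m$ wells has $\rho=2m\alpha$ and $C=d(1-e^{im\alpha})\sum_{n=0}^{m-1}e^{in\alpha}$. Hence

$$|C|\,|1+e^{im\alpha}|\le md\,|1-e^{i\rho}| .$$

The factors $1+e^{im\alpha}$ cannot vanish in all zones at once. If they did, the zone of a dip would give $e^{2i\alpha}=-1$. Since $N\ge3$, there is a next larger zone, which adds to it either one well or another zone. For that larger zone $e^{im\alpha}$ would be $\pm i$ or $1$, a contradiction.

By compactness, for every $\alpha$ some zone has $|C|\le K|1-e^{i\rho}|$. Then (B) gives a torus for all $\epsilon\le c$, at every frequency.

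Conversely, fix $\theta$ with $\theta\sum\tau_k<1$, and leave any fan to the right at phase $0$. By (10), each well adds at least $\epsilon d\cos1-o(1)$ to $x$. A large fixed $\epsilon$ thus carries the trajectory out of the cell. This proves (III).

For (IV), Eq. (3) gives $\rho=2\nu$ and

$$\frac{C}{e^{i\rho}-1}=-e^{-i\zeta}\,\frac{d_0\sin(\nu-\zeta)+d_1\sin\zeta}{\sin\nu},\qquad \frac{C}{e^{i\rho}-1}+d_0=e^{-i\zeta}\sin\zeta\,\frac{d_0e^{i\nu}-d_1}{\sin\nu}.$$

Multiplied by $\epsilon$, the moduli of these expressions are the amplitudes $Y_m$ at the left end and at the next encounter with the inner barrier. Exchanging $d_0$ and $d_1$ gives the other two amplitudes. Both inner encounters thus have the same amplitude $Y_{\rm in}>0$. Let $Y_{\rm out}$ be the larger amplitude at the ends. The right side of (6) is the value of $h$ at which $Y_{\rm in}+Y_{\rm out}=E_0-E_1$. Below it, (C) supplies a torus.

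Above it, leave the fan at barrier 1 at the phase where $y_m=-Y_{\rm in}$, so that $J=E_1+Y_{\rm in}$. The ideal orbit has $x\ge E_1$ at all later inner encounters. Since $\nu/\pi$ is irrational, equality can recur at most once, in the opposite direction. If it does, start from that encounter instead.

The phases at the ends are dense, so after finitely many steps $x\ge E_0$ at an end. The inequality is strict for all but countably many $\epsilon$. By (10), the true trajectory follows this finite ideal orbit and leaves the cell. This proves (6). Setting $\tau_0=\tau_1=1$, $d_0=d_1=\pi$ and $E_0-E_1=2$ gives (7).

The same proofs give two further results.

1. Suppose that only escape from one given barrier is required, and that it is enclosed by $m$ nested zones. Their forms $\rho_j$ are independent, being sums over strictly increasing sets of blocks. Hence (5) holds with $m$ in place of $D$.

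2. The full factor $1/L$ can be restored for any $N$ by tuning the curvatures. Let $\lambda_k=\lambda/2$ at the dips and $\lambda_k=\lambda$ elsewhere, with widths as in (II). Then $\theta=\pi\lambda$ gives $\alpha=\alpha^*$ mod $2\pi$, and (4) and (15) yield $h_{\min}\asymp\Phi/L$.

For the magnetic superlattices considered in [4,5], these results suggest a design rule. With three or more barriers in a period, the amplitude needed for unbounded transport can be of order $\Phi$, about $\Phi L^{-1/D}$, or of order $\Phi/L$, according to the curvatures of the barriers.

The results are asymptotic in the slowly growing parameter $L$, and we have not tested them numerically. They establish whether escape is possible, and give no rate. The gap of a power of $\ln L$ in (5) remains open, as does the exact threshold at the values of $\theta$ excluded in (IV) and not covered by (I).

Finally, Fejoz and Guardia [12] have proved global instability caused by resonance overlap in other model Hamiltonians. Their setting is the overlap of neighbouring resonances. Here the threshold is governed by the logarithmic passage times near several saddles and by their arithmetic relations.

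---

[1] B. V. Chirikov, Phys. Rep. **52**, 263 (1979).

[2] J. E. Howard and S. M. Hohs, Phys. Rev. A **29**, 418 (1984).

[3] S. M. Soskin, R. Mannella and P. V. E. McClintock, Phys. Rep. **373**, 247 (2003).

[4] S. M. Soskin, O. M. Yevtushenko and R. Mannella, Phys. Rev. Lett. **90**, 174101 (2003); arXiv:nlin/0206002.

[5] S. M. Soskin, R. Mannella and O. M. Yevtushenko, Phys. Rev. E **77**, 036221 (2008); arXiv:nlin/0612034. See also the review arXiv:0906.3444.

[6] G. M. Zaslavsky and N. N. Filonenko, Sov. Phys. JETP **27**, 851 (1968); G. N. Piftankin and D. V. Treschev, Russ. Math. Surv. **62**, 219 (2007).

[7] W. C. Henneberger, Phys. Rev. Lett. **21**, 838 (1968).

[8] J. Moser, Nachr. Akad. Wiss. Göttingen, Math.-Phys. Kl. II, 1 (1962); C. L. Siegel and J. K. Moser, *Lectures on Celestial Mechanics* (Springer, 1971), §§32–34.

[9] R. Ortega, "Invariant curves of mappings with averaged small twist," Adv. Nonlinear Stud. **1**, 14 (2001).

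[10] C. Conley, *Isolated Invariant Sets and the Morse Index* (AMS, 1978).

[11] A. Ya. Khinchin, Izv. Akad. Nauk SSSR, Ser. Mat. **12**, 113 (1948); R. Kannan and L. Lovász, Ann. Math. **128**, 577 (1988).

[12] J. Fejoz and M. Guardia, "A remark on the onset of resonance overlap," arXiv:2308.15222.
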